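\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbb{A}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Symmetry breaking for nonlinear Maxwell equations]
{Symmetry breaking for ground state solutions\\ of the Maxwell equations arising in nonlinear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q61, 35J50, 35B06, 78A60}
\keywords{Nonlinear Maxwell equations, self-trapped beam, ground state, symmetry breaking}

\begin{document}

\begin{abstract}
We study self-trapped beams for the full Maxwell system in a homogeneous isotropic
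self-focusing dielectric. In contrast with scalar field equations, ground states break the
rotational symmetry. In a Kerr medium no ground state has radial intensity, whatever the
propagation constant. The same holds for every saturable law whose permittivity grows by a
factor of at most $1+\sqrt2$. For a general self-focusing law, neither a TE mode nor a vortex
is ever a ground state.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the symmetry of least energy solutions of the system
\begin{equation}\label{eq:1}
\curl\curl E=\eps(|E|^2)E\quad\text{in }\R^2,\qquad E:\R^2\to\mathbb{C}^3 .
\end{equation}
Here $k>0$, $\nabla_k=(\partial_1,\partial_2,ik)$, $\curl=\nabla_k\times{}$ and
$\Div=\nabla_k\cdot{}$. The system says that ${\rm Re}\,(E(x_1,x_2)e^{i(kx_3-\omega t)})$ is the
electric field of an exact solution of Maxwell's equations, in a dielectric whose permittivity
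depends on the time-averaged intensity. The factor $\omega^2$ has been absorbed in $\eps$.

The medium is self-focusing, in the following sense:
\begin{itemize}
\item[($\eps1$)] $\eps\in C^1([0,+\infty))$, $\eps_0:=\eps(0)>0$, and $\eps'(t)>0$ for $t>0$;
\item[($\eps2$)] $\eps$ has at most polynomial growth;
\item[($\eps3$)] $\eps_0<k^2<\eps_\infty:=\lim_{t\to+\infty}\eps(t)\le+\infty$.
\end{itemize}
With $\chi>0$, the standard examples are
\begin{itemize}
\item the Kerr law $\eps_0+\chi t$, and the powers $\eps_0+\chi t^\alpha$ with $\alpha>1$;
\item the saturable laws $\eps_0+\chi t/(1+t)$ and $\eps_0+\chi(1-e^{-t})$.
\end{itemize}

In polar coordinates, \eqref{eq:1} has two classical families of axisymmetric solutions,
\begin{equation}\label{eq:modes}
E=u(r)e_\theta\quad\text{(TE modes)},\qquad
E=a(r)e_r+iw(r)e_3\quad\text{(TM modes)},
\end{equation}
with $u,a,w$ real. They were studied by Stuart \cite{St}, McLeod, Stuart and Troy \cite{MST},
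and Stuart and Zhou \cite{SZ1,SZ2}; see also \cite{MS2}. The equation for TM modes contains an
operator with coefficient $\phi(\frac{u^2+|\nabla u|^2}2)$. Pomponio and Watanabe \cite{PW}
took this operator as the basis of a scalar model. They found a radial ground state, and they
asked whether all ground states are radial \cite[Remark 6.5]{PW}. For semilinear scalar field
equations and systems the answer is yes \cite{Lo,Ma,BJM}.

We ask the same question for the Maxwell system itself. Mederski and Reichel \cite{MR}
constructed ground states of \eqref{eq:1} for superlinear laws, including the Kerr law, without
imposing any symmetry. To our knowledge it has not been decided whether these are axisymmetric,
or whether they coincide with the modes \eqref{eq:modes}. The analogous question for standing
waves in $\R^3$ is raised in \cite{MSz,MS1}. Formal and numerical evidence that vectorial
effects destroy radial symmetry, in a nearly paraxial model, was given by Fibich and Ilan
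\cite{FI}.

A \emph{solution} of \eqref{eq:1} is a distributional solution with $E,\curl E\in L^2$ and
$\eps(|E|^2)|E|^2\in L^1$. Its action is
\[
I(E):=\frac12\int|\curl E|^2-\int F(E),\qquad F(e):=\frac12\int_0^{|e|^2}\eps(t)\,dt .
\]
A \emph{ground state} has least action among all non-trivial solutions. The first statement is
preparatory. For power laws it is contained in \cite{MR}.

\begin{theorem}\label{main1}
Under $(\eps1)$--$(\eps3)$, problem \eqref{eq:1} has a ground state.
\end{theorem}

The weakest form of cylindrical symmetry is that $|E|$ be radial with respect to some point.
We then say that $E$ has \emph{radial intensity}. This covers TE and TM modes, and also the
vortices and circularly polarized beams $(p\,e_r+q\,e_\theta+c\,e_3)e^{ij\theta}$, where
$j\ne0$ and $p,q,c$ are radial. The main result needs no further hypothesis on $\eps$ or $k$.

\begin{theorem}\label{main2}
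Assume $(\eps1)$--$(\eps3)$, and let $E$ be a ground state with radial intensity. Then, up to a
translation and a constant phase, $E$ is a TM mode, and
\[
\max_{\R^2}\eps(|E|^2)>(1+\sqrt2)\,k^2 .
\]
In particular, neither a TE mode nor a vortex is ever a ground state.
\end{theorem}

For saturable media this gives the following at once.

\begin{theorem}\label{main3}
Assume $(\eps1)$--$(\eps3)$ and $\eps_\infty\le(1+\sqrt2)k^2$. Then no ground state has radial
intensity. This applies to every admissible $k$ if $\eps_\infty\le(1+\sqrt2)\eps_0$.
\end{theorem}

The last condition allows light to raise the refractive index by $55\%$. For the Kerr law no
restriction is needed.

\begin{theorem}\label{main4}
Let $\eps(t)=\eps_0+\chi t$ with $\eps_0,\chi>0$. For every $k^2>\eps_0$, no ground state has
radial intensity.
\end{theorem}

The proof has three ingredients. First, the profile $V=\eps(|E|^2)$ of a ground state is the
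cheapest linear waveguide carrying a mode with propagation constant $k$. As in other problems of
eigenvalue optimization \cite{He}, all modes of an optimal $V$ must then have proportional
intensities. For radial $V$ this leaves only TE and TM modes.

Second, we study the Hessian at these modes on perturbations with angular dependence
$\cos\theta$ and $\sin\theta$. For a scalar equation one would conclude from a change of sign of
the translation mode, by the Perron--Frobenius theorem. Here the linearized problem is a
Hamiltonian system of order four with indefinite Hamiltonian, and that argument is not
available. We show that a version of Jacobi's theory of conjugate points still holds, if the
Dirichlet condition is replaced by the vanishing of the \emph{normal} components of the
displacement and of the magnetic field. Reduction by the translation mode then gives a planar
system, for which we find explicit barriers.

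Third, TM modes of large amplitude in a Kerr medium are excluded by an angular modulation and a
sharp inequality of Bliss \cite{Bl}.

Section \ref{se2} contains the variational setting and the proof of Theorem \ref{main1}.
Section \ref{se3} reduces the problem to TE and TM modes, and Section \ref{se4} treats the
linearized system. Theorems \ref{main2} and \ref{main3} are proved in Section \ref{se5}, and
Theorem \ref{main4} in Section \ref{se6}.

Integrals without a domain are over $\R^2$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer
to $L^2(\R^2)$. We set $K:=(-\Delta+k^2)^{-1}$, and $\Pi$ is the orthogonal projection onto
divergence-free fields. Positive constants that may vary are written $c_1$.

\section{Variational setting and existence of a ground state}\label{se2}

Let $\Theta$ be the strictly convex function on $[\eps_0,\eps_\infty]$ with $\Theta(\eps_0)=0$
whose derivative is the inverse function of $\eps$. It may be infinite at $\eps_\infty$. One has
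$\Theta(\eps(|e|^2))=\eps(|e|^2)|e|^2-2F(e)$. The Legendre transform $\Psi$ of $F$ is of class
$C^2$, has bounded Hessian, and satisfies
\begin{equation}\label{eq:2.1}
2\Psi(D)=\min_V\Big\{\frac{|D|^2}V+\Theta(V)\Big\}.
\end{equation}
The unique minimizer is $V[D]:=\eps(|e|^2)$, where $D=\eps(|e|^2)e$.

A \emph{profile} is a measurable $V:\R^2\to[\eps_0,\eps_\infty]$ with finite cost
$\cC(V):=\int\Theta(V)$. Fix $k_1^2\in(\eps_0,k^2)$. By $(\eps2)$ there is $\ell>1$ such that
$V\le k_1^2+c_1\Theta(V)^{1/\ell}$. Hence
\begin{equation}\label{eq:2.2}
\int V|v|^2\le k_1^2\|v\|^2+c_1\cC(V)^{1/\ell}\|v\|_{L^{2\ell'}}^2 .
\end{equation}
So a field $D$ with $\int|D|^2/V<\infty$ belongs to $H^{-1}\cap L^{\ell_*}_{\rm loc}$, where
$\ell_*:=2\ell/(\ell+1)>1$. For such $D$ with $\Div D=0$ we put
\[
\cL_V(D):=\int\frac{|D|^2}V-\langle D,KD\rangle .
\]
If $D=\curl H$ with $H\in L^2$, the Fourier transform gives
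$\langle D,KD\rangle=\|\Pi H\|^2$. If moreover $D\in L^2$, then
\begin{equation}\label{eq:2.3}
\langle D,KD\rangle\ge2\,{\rm Re}\langle D,v\rangle-\|\curl v\|^2
\quad\text{whenever } v,\curl v\in L^2 .
\end{equation}
A profile $V$ is \emph{guiding} if $\cL_V(D)\le0$ for some $D\ne0$. Let $\cC_0$ be the infimum of
the cost over guiding profiles. A guiding profile of cost $\cC_0$ is called \emph{optimal}.

\begin{lemma}\label{lem:2.1}
One has $0<\cC_0<\infty$, and an optimal profile exists. If $V$ is optimal, then $\cL_V\ge0$.
\end{lemma}

\begin{proof}
A profile equal to a constant in $(k^2,\eps_\infty)$ on a large disc, and to $\eps_0$ elsewhere,
is guiding: test with a widely spread field $D=(-\partial_2\varphi,\partial_1\varphi,0)$. So
$\cC_0<\infty$.

Let $\cL_V(D)\le0$ and $\langle D,KD\rangle=1$, and put $Z=KD$. Then
$\|\nabla Z\|^2+k^2\|Z\|^2=1$. The Cauchy--Schwarz inequality and \eqref{eq:2.2} give
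\begin{equation}\label{eq:2.4}
1\le\int V|Z|^2\le\frac{k_1^2}{k^2}+c_1\cC(V)^{1/\ell}\|Z\|^2_{L^{2\ell'}} .
\end{equation}
Thus $\cC_0>0$ by the Sobolev inequality. Next, if $D\neq0$ and $0<\delta<1$, then
\begin{equation}\label{eq:2.5}
\int\frac{|D|^2}V\le(1-\delta)\langle D,KD\rangle\quad\Longrightarrow\quad
\cC(V)\ge\frac{\cC_0}{1-\delta}.
\end{equation}
Indeed $\eps_0+(1-\delta)(V-\eps_0)$ is guiding, and by convexity its cost is at most
$(1-\delta)\cC(V)$. This proves the last assertion of the lemma.

Now take a minimizing sequence $V_n$, with fields $D_n$ normalized as above. Put $Z_n=KD_n$ and
$H_n=\curl Z_n$, so that $\|H_n\|=1$. By \eqref{eq:2.4} and Lions' lemma \cite[Lemma I.1]{Li},
after translations and along a subsequence $Z_n\rightharpoonup Z\ne0$ in $H^1$. We may also
assume $V_n\rightharpoonup V$ in $L^\ell_{\rm loc}$ and $D_n\rightharpoonup D$ in
$L^{\ell_*}_{\rm loc}$. Since $Z_n$ is bounded in $W^{2,\ell_*}_{\rm loc}$, we have
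$H_n\to H:=\curl Z$ in $L^2_{\rm loc}$. By convexity, $\cC(V)\le\cC_0$ and
$\int_{B_R}|D|^2/V\le\liminf\int_{B_R}|D_n|^2/V_n$ for all $R$.

Suppose that $\cL_V(D)=2\delta>0$. Take $0\le\zeta\le1$ with $\zeta=0$ on $B_R$, $\zeta=1$
outside $B_{2R}$ and $|\nabla\zeta|\le2/R$. For $\tilde D_n=\curl(\zeta H_n)$ we obtain
\begin{align*}
\int\frac{|\tilde D_n|^2}{V_n}&\le1-\int_{B_R}\frac{|D|^2}V+O(R^{-1})+o_n(1),\\
1\ge\|\Pi(\zeta H_n)\|^2&\ge\|\zeta H_n\|^2-k^{-2}\|\nabla\zeta\cdot H_n\|^2
\ge1-\|H\|^2-O(R^{-2})-o_n(1).
\end{align*}
For $R$ large and then $n$ large, $\cL_{V_n}(\tilde D_n)\le-\delta$. By \eqref{eq:2.5} this
contradicts $\cC(V_n)\to\cC_0$. Hence $\cL_V(D)\le0$, and $V$ is optimal.
\end{proof}

\begin{lemma}\label{lem:2.2}
{\rm(i)} If $E\ne0$ is a solution and $V=\eps(|E|^2)$, then $\cL_V(VE)=0$ and $\cC(V)=2I(E)$.

{\rm(ii)} Let $V$ be optimal, $D\ne0$ and $\cL_V(D)=0$. Then there is $\lambda>0$ such that
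$E=\lambda D/V$ is a solution and $V=\eps(|E|^2)$ a.e.
\end{lemma}

\begin{proof}
(i). Put $D=VE$. We test \eqref{eq:1} with cut-offs of the mollified fields $E*\varphi_\delta$.
By Young's and Jensen's inequalities, $|D||E*\varphi_\delta|\le\Psi(D)+F(E)*\varphi_\delta$. So we
can pass to the limit, and $\int V|E|^2=\|\curl E\|^2=\langle D,KD\rangle$. Both claims follow.

(ii). The field $D$ minimizes $\cL_V$. Variations $\curl\varphi$ with $\varphi\in C_c^\infty$ give
$\curl(D/V)=\curl KD$, and hence $\curl\curl(D/V)=D$. If $V=\eps_\infty$ a.e.\ on $\{D\ne0\}$,
then $D$ is an $L^2$ solution of $(-\Delta+k^2-\eps_\infty)D=0$, which is impossible. Therefore
\[
\int\frac{|D|^2}{\eps_\infty}<\langle D,KD\rangle<\int\frac{|D|^2}{\eps_0},
\]
where the left side is read as $0$ if $\eps_\infty=+\infty$. Put $V_\lambda=V[\lambda D]$. By
\eqref{eq:2.1},
\begin{equation}\label{eq:2.6}
\lambda^2\int\frac{|D|^2}{V_\lambda}+\cC(V_\lambda)\le\lambda^2\int\frac{|D|^2}V+\cC(V),
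\end{equation}
with equality only if $V_\lambda=V$. As $\lambda$ runs through $(0,\infty)$, the integral
$\int|D|^2/V_\lambda$ decreases continuously from $\int|D|^2/\eps_0$ to $\int|D|^2/\eps_\infty$.
For some $\lambda$ it equals $\langle D,KD\rangle$. Then $V_\lambda$ is guiding, so equality holds
in \eqref{eq:2.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemmas \ref{lem:2.1} and \ref{lem:2.2}, every non-trivial solution has action at least
$\cC_0/2$, and this value is attained.
\end{proof}

We have also shown that a solution $E\ne0$ is a ground state if and only if $\eps(|E|^2)$ is
optimal.

\section{Ground states with radial intensity}\label{se3}

Call a field \emph{real} if its first two components are real and the third is purely imaginary.
Every field is $E_1+iE_2$ with $E_1,E_2$ real, and $\curl\curl$ preserves real fields. For
$j\ge1$, a field of \emph{type $j$} is
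\[
p(r)\cos j\theta\,e_r-q(r)\sin j\theta\,e_\theta+i\,c(r)\cos j\theta\,e_3,
\]
with $p,q,c$ real. Up to signs and factors $i$, the amplitudes of its curl are
\begin{equation}\label{eq:3.1}
A=\frac{jc}r-kq,\qquad B=q'+\frac{q-jp}r,\qquad C=c'-kp,
\end{equation}
where $A$ belongs to the radial component. Its image under $\curl\curl$ is of type $j$, with
amplitudes
\begin{equation}\label{eq:3.2}
\hat p=-\frac{jB}r-kC,\qquad\hat q=-B'-kA,\qquad\hat c=-C'-\frac Cr+\frac{jA}r .
\end{equation}
These satisfy $(r\hat p)'=j\hat q+kr\hat c$. For two fields of type $j$, Green's identity reads
\begin{equation}\label{eq:3.3}
r(A\tilde A+B\tilde B+C\tilde C)-r(\hat p\tilde p+\hat q\tilde q+\hat c\tilde c)
=\big(r(B\tilde q+C\tilde c)\big)'.
\end{equation}

Let $V$ be a radial optimal profile. A divergence-free field decomposes, under conjugation,
rotations and reflections, into divergence-free pieces. Up to a rotation and a factor $i$, each
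piece is of type $j$ or has one of the forms \eqref{eq:modes}. The form $\cL_V\ge0$ is the sum of
its values on the pieces. So all pieces of a null field of $\cL_V$ are null fields. By Lemma
\ref{lem:2.2}, each non-zero piece yields a ground state with the same profile $V$.

\begin{lemma}\label{lem:3.1}
A ground state of type $j\ge1$ cannot have radial intensity with respect to the origin.
\end{lemma}

\begin{proof}
Radial intensity means
\begin{equation}\label{eq:3.4}
p^2-q^2+c^2=0,
\end{equation}
and then $V=\eps(q^2)$. By \eqref{eq:3.1}, $q\in H^1(1,\infty)$, so $V\to\eps_0$ at infinity.
We eliminate $p$ by $Vp=-jB/r-kC$. Then $y=(q,c,B,C)$ solves a linear system whose matrix
converges to a matrix with eigenvalues $\pm m$, where $m=\sqrt{k^2-\eps_0}$. Since $y\in L^2$, it
decays exponentially, and so does $V-\eps_0$.

For $V\equiv\eps_0$ the system is solved by modified Bessel functions. Its decaying solutions
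$y_0$ are given by
\[
p+q=\alpha K_{j-1}(mr),\quad p-q=\beta K_{j+1}(mr),\quad c=\gamma K_j(mr),\quad
2k\gamma=-m(\alpha+\beta).
\]
Variation of constants, as in Levinson's theorem \cite[Ch.~3, \S8]{CL}, gives
$y=y_0+O(e^{-(m+\delta)r})$ with $\delta>0$. Here $y_0\ne0$. Otherwise iteration would make $y$
decay faster than every exponential, which is impossible for a system with bounded coefficients.

Since $K_{j-1}K_{j+1}/K_j^2=1+1/(mr)+O(r^{-2})$, identity \eqref{eq:3.4} forces
$\alpha\beta=\gamma=0$. Then $\alpha+\beta=0$ as well, so $y_0=0$, a contradiction.
\end{proof}

Thus only TE and TM pieces can occur. For a TM mode we set $u:=w'-ka$, the amplitude of the
magnetic field. We use the notation
\[
V=\eps(|E|^2),\qquad\tau=\frac{k^2}V,\qquad\nu=1-\tau,\qquad\rho=r^2V,\qquad s=\frac{ru'}u .
\]
Problem \eqref{eq:1} becomes
\begin{align}
\text{(TE)}&\qquad(u'+u/r)'=-\nu Vu,\label{eq:TE}\\
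\text{(TM)}&\qquad Va=-ku,\qquad Vw=-(u'+u/r),\qquad w'=\nu u.\label{eq:TM}
\end{align}

\begin{lemma}\label{lem:3.2}
Let $E$ be a ground state of one of the forms \eqref{eq:modes}. Then $E$ is bounded and tends to
$0$ at infinity. Up to a sign, $u>0$ on $(0,\infty)$, and $s\to1$ as $r\to0$. Moreover
$\nabla E$ and $\nabla\curl E$ are square integrable, and bounded near the origin.
\end{lemma}

\begin{proof}
A TE mode is divergence-free, so $E\in H^1$, that is, $\int_0^\infty(u'^2+u^2/r^2)r\,dr<\infty$.
Hence $u$ is bounded and tends to $0$ at infinity. The regularity then follows from
\eqref{eq:TE}.

For a TM mode, $ru=-\int_0^rVw\,\varrho\,d\varrho$ with $Vw\in L^{\ell_*}_{\rm loc}$. Thus
$u=O(r^{\delta-1})$ at the origin for some $\delta>0$. Since $\nu$ is bounded, $w$ is bounded and
tends to $0$ at infinity. Distinguishing the cases $|a|\le1$ and $|a|>1$ gives $V\le c_1(1+|u|)$.
Then Gronwall's lemma yields $u=O(r)$ at the origin, while $u\in H^1(1,\infty)$. The regularity
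follows from \eqref{eq:TM}, because $a$ is a $C^1$ function of $(u,w)$.

In both cases $u'+u/r$ has a limit at $0$. The limit is non-zero, since otherwise $u\equiv0$ by
Gronwall's lemma. Therefore $s\to1$.

Finally, consider $D=V|u|e_\theta$ in the TE case and $D=\curl(|u|e_\theta)$ in the TM case. In
both cases $\cL_V(D)\le0$; for TE use \eqref{eq:2.3} with $v=|u|e_\theta$. So $D$ minimizes
$\cL_V$, and $|u|$ solves the same linear differential equation as $u$. Hence $u$ has no zero.
\end{proof}

\section{Fundamental properties of the linearized system}\label{se4}

In this section $E$ is a TE or TM ground state with $u>0$. On real fields put
\[
\bA e:=Ve+2\eps'(|E|^2)(e\cdot\bar E)E,\qquad
\cQ(\tilde D):=\langle\bA^{-1}\tilde D,\tilde D\rangle-\langle\tilde D,K\tilde D\rangle .
\]

\begin{lemma}\label{lem:4.1}
$\cQ(\tilde D)\ge0$ for every divergence-free $\tilde D\in L^2$ of type $1$.
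\end{lemma}

\begin{proof}
Let $J(\cdot)=\int\Psi(\cdot)-\frac12\langle\cdot,K\cdot\rangle$ and $D=VE$. The $C^2$ function
$(t,\sigma)\mapsto J(tD+\sigma\tilde D)$ has a critical point at $(1,0)$, with value $\cC_0/2$.
By symmetry its Hessian there is diagonal, with entries $\cQ(D)$ and $\cQ(\tilde D)$. Since
$\eps'>0$, we have $\cQ(D)<\cL_V(D)=0$.

If $\cQ(\tilde D)<0$, then for small $\sigma\ne0$ the map $t\mapsto J(t(D+\sigma\tilde D))$ has a
critical point near $1$ with value less than $\cC_0/2$. Call the corresponding field $D_*$. By
\eqref{eq:2.1}, $\cL_{V[D_*]}(D_*)=0$ and $\cC(V[D_*])=2J(D_*)<\cC_0$, a contradiction.
\end{proof}

We now consider solutions of type $1$ of $\curl\curl e=\bA e$ on $r>0$, with no boundary
conditions. They form a four-dimensional space, parametrized by the values of $(q,c,B,C)$ at any
point. By \eqref{eq:3.3}, the form $r(B\tilde q+C\tilde c-\tilde Bq-\tilde Cc)$ is constant on
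this space. One solution is the translation mode $T$, namely $-\partial_2E$ for TE and
$\partial_1E$ for TM:
\[
\begin{array}{lll}
\text{(TE)}&(p,q,c)_T=(u/r,\,u',\,0),&(A,B,C)_T=(-ku',\,-\nu Vu,\,-ku/r),\\[2pt]
\text{(TM)}&(p,q,c)_T=(a',\,a/r,\,w'),&(A,B,C)_T=(u/r,\,0,\,u').
\end{array}
\]
Let $\mathcal S$ be the three-dimensional space of solutions with
\begin{equation}\label{eq:4.1}
Bq_T+Cc_T=B_Tq+C_Tc .
\end{equation}
It contains $T$. For $e\in\mathcal S$ define
\[
\text{(TE)}\quad f:=c,\quad X:=u'p-\frac urq;\qquad\qquad
\text{(TM)}\quad f:=B,\quad X:=\frac urC-u'A,
\]
and in both cases
\[
b:=\frac fu,\qquad g:=\frac{rf'}u,\qquad z:=\frac{\rho X}{ku^2},\qquad d:=b+\tau z .
\]
All these quantities vanish for $e=T$. We have $\hat p_T=Vu/r$ for TE and $\hat p_T=-ku'$ for TM.
It follows that $d$ is the determinant $A\hat p_T-\hat pA_T$ multiplied by a positive function.

\begin{lemma}\label{lem:4.2}
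There is $e\in\mathcal S$ with $d>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
{\bf Step 1}: if $e\in\mathcal S$ and $d(R_1)=d(R_2)=0$ with $R_1<R_2$, then $e\in\R T$.

The pair $(\hat p_T,A_T)$ never vanishes. So there are $\lambda_i$ such that
$e_i:=e-\lambda_iT$ has $\hat p=A=0$ at $R_i$. Let $\tilde e$ equal $\lambda_1T$ for $r<R_1$,
$e$ for $R_1<r<R_2$, and $\lambda_2T$ for $r>R_2$. Brackets will denote the jumps of its
amplitudes at $R=R_1,R_2$.

Since $[\hat p]=0$, the field $\tilde D=\bA\tilde e\in L^2$ is divergence-free. Since $[A]=0$, we
have $[c]=kR[q]$. Choose a piecewise smooth $\varphi(r)$, compactly supported in $(0,\infty)$,
with $[\varphi]=R[q]$. Subtract from $\tilde e$ the piecewise gradient with amplitudes
$(\varphi',\varphi/r,k\varphi)$. The resulting field $v$ has continuous tangential components,
and $\curl v$ is the piecewise curl of $\tilde e$. Integration by parts and \eqref{eq:3.3} give
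\[
\langle\tilde D,v\rangle=\langle\bA\tilde e,\tilde e\rangle+\pi\sum R^2\hat p\,[q],\qquad
\|\curl v\|^2=\langle\bA\tilde e,\tilde e\rangle-\pi\sum R\,[Bq+Cc].
\]
Hence, by \eqref{eq:2.3},
\[
\cQ(\tilde D)\le-\pi\sum R\,\big([Bq+Cc]+2R\hat p\,[q]\big).
\]
At $R=R_i$ the amplitudes of $e_i$ satisfy $c_i=kRq_i$ and $B_i=-kRC_i$, so $B_iq_i+C_ic_i=0$.
By \eqref{eq:4.1}, the value of $Bq+Cc$ for $e$ exceeds its value for $\lambda_iT$ by
\[
2\lambda_i(B_Tq_i+C_Tc_i)=-2R\lambda_i\hat p_Tq_i=-2R\hat p\,q_i .
\]
So both terms of the sum vanish, and $\cQ(\tilde D)\le0$.

By Lemma \ref{lem:4.1}, $\tilde D$ minimizes $\cQ$ among fields of type $1$. Therefore
$\curl\tilde e=\curl K\tilde D\in H^1$. Thus $(q,c,B,C)$ has no jump at $R_1$, and
$e=\lambda_1T$.

{\bf Step 2}: conclusion.

For each $R$, the map $e\mapsto d(R)$ is a linear form on the plane $\mathcal S/\R T$. By Step 1,
any two of these forms are independent. Their kernels therefore define a continuous injection of
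$(0,\infty)$ into the projective line. Such a map is not onto. For $e$ on an omitted line, $d$
has no zero.
\end{proof}

From now on $e$ is given by Lemma \ref{lem:4.2}, and a dot denotes $r\,\frac{d}{dr}$.

\begin{lemma}\label{lem:4.3}
In both cases,
\begin{equation}\label{eq:4.2}
b=\nu z+sg,\qquad d=z+sg,\qquad\dot b=g-sb .
\end{equation}
In the TE case, with $\mu:=2\eps'u^2/V>0$,
\begin{equation}\label{eq:4.3}
\begin{aligned}
\dot\nu&=\mu\tau s,&\dot s&=1-s^2-\nu\rho,\\
\dot g&=\nu z-\nu\rho b-\mu\tau z,\qquad&\dot z&=-2sz+\rho(g+sb).
\end{aligned}
\end{equation}
In the TM case put $\kappa:=2\eps'/(V+2\eps'a^2)$, $\mu:=\kappa u^2/V$, $M:=\tau s-\nu(1+s)$ and
$P:=\tau z+(1+s)g$. Then $0<\mu\tau=\kappa a^2<1$, and
\begin{equation}\label{eq:4.4}
\begin{aligned}
\dot\nu&=\mu\tau M,&\dot s&=1-s^2-\nu\rho+\mu(1+s)M,\\
\dot g&=\nu z-\nu\rho b-\mu P,\qquad&\dot z&=-2sz+\rho(g+sb)+\mu(1+2s)P.
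\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $\Delta_1f=f''+f'/r-f/r^2$. In both cases we shall derive
\begin{equation}\label{eq:4.5}
\nu VX=k\Big(\frac{uf}{r^2}-u'f'\Big),
\end{equation}
which is the first identity in \eqref{eq:4.2}. The other two follow from the definitions.

\emph{TE case.} Here $\hat p=Vp$, $\hat q=(V+2\eps'u^2)q$ and $\hat c=Vc$. Inserting
$B=-r(\nu Vp+kc')$ in \eqref{eq:4.1} gives \eqref{eq:4.5}. The identity
$(r\hat p)'=\hat q+kr\hat c$ becomes $p'+(p-q)/r=kc-2\eps'uX/V$. With this, the equation for
$\hat c$ reads
\[
-\Delta_1c-\nu Vc=\frac{2k\eps'u}VX .
\]
This is the equation for $\dot g$. Those for $\dot\nu$ and $\dot s$ follow from $V=\eps(u^2)$ and
\eqref{eq:TE}.

\emph{TM case.} Here $\hat p=Vp+Ya$, $\hat q=Vq$ and $\hat c=Vc+Yw$, where
\[
Y:=2\eps'(ap+wc)=\kappa(a\hat p+Vwc).
\]
For $e=T$ this gives $V'=\kappa(a\hat p_T+Vww')$, that is, $\dot V=\mu MV$. Together with
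$1+s=-rVw/u$ and $w'=\nu u$, it yields the equations for $\dot\nu$ and $\dot s$.

Condition \eqref{eq:4.1} reads $cu'=\nu uC+aB/r$. Inserting it in $kB'=-Vc/r+\nu VA$ gives
\eqref{eq:4.5}. It also gives the first of the identities
\[
\hat p_Tq-\hat p\,q_T=-X,\qquad w'q-c\,q_T=-\frac{uB'}V ;
\]
the second follows from $B'=-Vq-kA$. Now compute $\hat q'+(\hat q-\hat p)/r$ in two ways, using
$A'+(A-C)/r=-kB$. The result is
\[
-\Delta_1B-\nu VB=V'q-Yq_T=\kappa u\Big(\frac{kX}V-wB'\Big).
\]
This is the equation for $\dot g$.

In both cases, differentiating $\nu z=b-sg$ gives the equation for $\dot z$ multiplied by $\nu$.
For TM one uses $s-M=\nu(1+2s)$. By \eqref{eq:TE} and \eqref{eq:TM}, $\nu$ cannot vanish on an
interval. So the equation for $\dot z$ holds by continuity.
\end{proof}

\begin{lemma}\label{lem:4.4}
{\rm(i)} In both cases, $z>0$ wherever $s\ge0$.

{\rm(ii)} In the TE case, $z>0$ everywhere.

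{\rm(iii)} In the TM case, $z(r_0)>0$ if $s\le-1$ on $[r_0,\infty)$. The same holds if $s\le-1$ on
$[r_0,r_1]$ and $z(r_1)>0$.
\end{lemma}

\begin{proof}
Put $y=-z/d$. Then $y=-1$ wherever $s=0$. We have $-d^2\dot y=b\dot z-z\dot b+\dot\nu z^2$, and
by \eqref{eq:4.2}, $b/d=1+\tau y$ and $sg/d=1+y$. Lemma \ref{lem:4.3} therefore gives
\[
-s\dot y=\rho(1+\tau y)\big(1+y+s^2(1+\tau y)\big)+(1+s^2)y+(1+\tau s^2)y^2+\mu G,
\]
where $G=\tau s^2y^2$ for TE, and
\[
G=(1+s)(1+2s)(1+y)+(1+2s)\tau y+\tau(1+s)^2y^2\qquad\text{for TM}.
\]
Let $y\ge0$. Then $G\ge0$ for TE, and also for TM when $s\ge0$. For TM with $s\le-1$, the bound
$\mu\tau<1$ gives $\mu G\ge-(2|s|-1)y\ge-s^2y$. In all these cases
\[
-s\dot y\ge\rho+(1+\tau s^2)y^2\ge\rho+2\sqrt\tau\,|s|\,y^2 .
\]
Suppose $y(r_0)\ge0$. Move $r$ downwards if $s(r_0)>0$, and upwards if $s(r_0)<0$. As long as we
stay in the cases above, $y$ increases strictly, and so $s$ cannot reach $0$. Since $\inf\tau>0$,
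the function $y$ would blow up after a finite change of $\log r$. This contradicts $d>0$. All
three statements follow.
\end{proof}

\section{Exclusion of TE and TM modes}\label{se5}

The barrier is the normalized Wronskian of $u$ and $f$,
\[
\Omega:=sb-g=s\nu z-(1-s^2)g .
\]
By Lemma \ref{lem:4.3}, $\dot b=-\Omega$, and
\begin{align}
\text{(TE)}&\qquad\dot\Omega=-2s\Omega+\mu\tau z,\label{eq:5.1}\\
\text{(TM)}&\qquad\dot\Omega=-\big(2s+\mu(1+s)\big)\Omega
+\mu\big(\tau z+(1+s)(2\tau s-\nu)b\big).\label{eq:5.2}
\end{align}
We also need $\Omega_+:=s\nu_+z-(1-s^2)g$, where $\nu_+=\max\{\nu,0\}$. In the TM case we assume
throughout this section that
\begin{equation}\label{eq:5.3}
V\le(1+\sqrt2)k^2,\qquad\text{that is,}\qquad\nu\le\sqrt2\,\tau .
\end{equation}

\begin{lemma}\label{lem:5.1}
Suppose that $s<1$ near $r=0$. Then $\nu>0$ near $r=0$, and $\Omega$ cannot be negative on a whole
interval $(0,r_0)$.
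\end{lemma}

\begin{proof}
Recall that $s\to1$ as $r\to0$. Near the origin, $\nu\le0$ implies $\dot\nu>0$ and $\dot s>0$.
So if $\nu(r_0)\le0$ for a small $r_0$, then $\nu<0$ and $s$ increases on $(0,r_0)$. This
contradicts $s<1$. Hence $\nu>0$ near $0$.

Assume $\Omega<0$ near $0$. Since $z>0$ there, we get $g>0$ and then $b>0$. By \eqref{eq:5.1}, or
by \eqref{eq:5.2} and \eqref{eq:5.3}, $\dot\Omega\ge0$ near $0$. Thus $\dot b=-\Omega\ge c_1$
near $0$, and $b\to-\infty$ as $r\to0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:5.2}
No TE mode is a ground state.
\end{lemma}

\begin{proof}
Assume the contrary. Since $u\in L^2$, the function $ru$ is not increasing. So there is a first
$r_2$ with $s(r_2)=-1$. There $0\ge\dot s=-\nu\rho$, and hence $\Omega(r_2)=-\nu z\le0$. By
\eqref{eq:5.1} and Lemma \ref{lem:4.4}(ii), $u^2\Omega$ is strictly increasing. So $\Omega<0$ on
$(0,r_2)$.

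If there were a last $r_1<r_2$ with $s(r_1)=1$, we would get $\nu(r_1)\ge0$ in the same way, and
$\Omega(r_1)=\nu z\ge0$. Therefore $s<1$ on $(0,r_2)$. This contradicts Lemma \ref{lem:5.1}.
\end{proof}

\begin{lemma}\label{lem:5.3}
No TM mode satisfying \eqref{eq:5.3} is a ground state.
\end{lemma}

\begin{proof}
Assume the contrary.

{\bf Step 1}: on an interval where $|s|<1$, negativity of $\Omega_+$ propagates towards smaller
$r$.

Where $\nu\ge0$ we have $\Omega_+=\Omega$, $1-\tau s^2>0$, and
\[
b=\frac{\nu d-\tau s\Omega}{1-\tau s^2},\qquad z=\frac{(1-s^2)d+s\Omega}{1-\tau s^2}.
\]
So \eqref{eq:5.2} gives, locally uniformly,
\[
\dot\Omega=\frac{\mu(1+s)d}{1-\tau s^2}\,N(s)+O(|\Omega|),\qquad
N(s):=\tau(1-s)+\nu(2\tau s-\nu).
\]
The function $N$ is affine in $s$. By \eqref{eq:5.3}, $N(1)=\nu(2\tau-\nu)\ge0$ and
$N(-1)=2\tau^2-\nu^2\ge0$.

Where $\nu\le0$ we have $\Omega_+=-(1-s^2)g$ and $\dot g=(\nu-\nu^2\rho-\mu\tau)d+O(|g|)$. The
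first term is negative.

Hence the locally Lipschitz function $\Omega_+$ satisfies $\dot\Omega_+\ge-c_1|\Omega_+|$ a.e.\
on compact subintervals. This proves the claim.

{\bf Step 2}: choice of a starting point.

The zeros of $w$ are the points where $s=-1$, and $w<0$ exactly where $s>-1$. At a zero of $w$,
\begin{equation}\label{eq:5.4}
\dot s=-\nu\rho,\qquad\dot\nu=-\mu\tau^2<0 .
\end{equation}
Since $w'=\nu u$, the zeros are isolated. Near the origin $w<0$. Near infinity $w>0$, because
there $\nu<0$ and $w\to0$. So $w$ has finitely many zeros, and at least one. At the last zero
$z>0$, by Lemma \ref{lem:4.4}(iii).

Let $r_2$ be the first zero of $w$ at which $z>0$. Then $s>-1$ immediately to the left of $r_2$.
Otherwise Lemma \ref{lem:4.4}(iii) would give $z>0$ at the preceding zero. By \eqref{eq:5.4},
$\nu(r_2)\ge0$. If $\nu(r_2)>0$, then $\Omega_+(r_2)=-\nu z<0$. If $\nu(r_2)=0$, then to the left
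of $r_2$ we have $\nu\ge c_1(r_2-r)$ and $1+s=O((r_2-r)^2)$. In both cases $\Omega_+<0$
immediately to the left of $r_2$.

{\bf Step 3}: conclusion.

Let $(r_1,r_2)$ be the maximal interval on which $|s|<1$. By Step 1, $\Omega_+<0$ on it. Lemma
\ref{lem:5.1} then shows that $r_1>0$.

If $s(r_1)=1$, then $0\ge\dot s=-\nu\rho+2\mu(\tau-2\nu)$ at $r_1$, which forces $\nu(r_1)>0$.
Lemma \ref{lem:4.4}(i) gives $\Omega_+(r_1)=\nu z>0$, a contradiction.

If $s(r_1)=-1$, then $\nu<0$ immediately to the right of $r_1$, by \eqref{eq:5.4}. There
$\Omega_+<0$ means $g>0$. Hence $z(r_1)=d+g>0$, which contradicts the choice of $r_2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main3}]
After a translation, $V=\eps(|E|^2)$ is a radial optimal profile. By Lemmas \ref{lem:3.1} and
\ref{lem:5.2}, all pieces of the null field $VE$ vanish except the real and imaginary TM pieces.
These two are proportional. Otherwise some combination of them would give a TM ground state whose
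amplitude $u$ has a zero, against Lemma \ref{lem:3.2}. So $E$ is a TM mode up to a phase. By Lemma
\ref{lem:5.3}, \eqref{eq:5.3} fails. Theorem \ref{main3} follows since $V<\eps_\infty$.
\end{proof}

\section{The Kerr law}\label{se6}

After rescaling $x$ and $E$ we may assume that $\eps(t)=\eps_0+t$ and $k^2=\eps_0+1$. Then $k>1$,
and the profile $V=\eps_0+U$ has cost $\frac12\int U^2$. Put
\[
\beta:=\big(2\cC_0/\pi^3\big)^{1/2}.
\]

\begin{lemma}\label{lem:6.1}
If a TM mode is a ground state, then $\beta\ge\frac k3+\frac1k$.
\end{lemma}

\begin{proof}
Let $U=|E|^2$ and $\mathcal E=\frac12u^2+kau+F(E)$. By \eqref{eq:TM}, $\mathcal E'=-uw'/r$, and
hence $(r^2\mathcal E)'=r(2F-Va^2)$. Integration gives the Pohozaev identity
$\int2F=\int Va^2$. Thus
\begin{equation}\label{eq:6.1}
\cC_0=\frac12\int U^2=\int\big(V|E|^2-2F\big)=\int Vw^2 .
\end{equation}

Let $H=\curl E=-iu\,e_\theta$. The field $\tilde D=\curl(H\cos\theta)=VE\cos\theta$ is of type $1$,
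and $\langle\tilde D,K\tilde D\rangle=\inf_\varphi\|H\cos\theta-\nabla_k\varphi\|^2$. We drop the
radial component and minimize over the $\sin\theta$ coefficient of $\varphi$ for each $r$. This
gives
\[
\langle\tilde D,K\tilde D\rangle\ge\frac12\int u^2\frac{k^2r^2}{1+k^2r^2},\qquad
\text{while}\quad\langle\bA^{-1}\tilde D,\tilde D\rangle=\frac12\int\frac{V^2U}{V+2U}.
\]
Since $\int u^2=\int VU$ and $V\ge U$, Lemma \ref{lem:4.1} yields
\begin{equation}\label{eq:6.2}
\int\frac{u^2}{1+k^2r^2}\ge\int\frac{2VU^2}{V+2U}\ge\frac43\,\cC_0 .
\end{equation}

For radial $h$ put $\mathcal Th=\frac1r\int_0^rh\,\varrho\,d\varrho$. Then
\[
\|\mathcal Th/r\|\le\|h\|,\qquad\|\mathcal Th\|_{L^4}\le\frac1\pi\|h\|_{L^{4/3}} .
\]
In the variable $t=r^2$, the first is Hardy's inequality. The second is the following case of
Bliss's inequality \cite{Bl}, in which $(1+t^2)^{-3/2}$ is extremal:
\[
\int_0^\infty\Big(\int_0^t|h|\Big)^4\frac{dt}{t^2}
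\le\frac{16}{\pi^2}\Big(\int_0^\infty|h|^{4/3}dt\Big)^3 .
\]
Now $u=-\eps_0\mathcal Tw-\mathcal T(Uw)$. We have $\|(1+k^2r^2)^{-1}\|=\sqrt\pi/k$ and
$\|Uw\|_{L^{4/3}}^2\le\|U\|\int Uw^2$. Hence
\[
\Big(\int\frac{u^2}{1+k^2r^2}\Big)^{\frac12}
\le\frac{\eps_0}k\|w\|+\Big(\frac\beta k\int Uw^2\Big)^{\frac12}
\le\Big(\frac{\eps_0}{k^2}+\frac\beta k\Big)^{\frac12}\Big(\int Vw^2\Big)^{\frac12}.
\]
With \eqref{eq:6.1} and \eqref{eq:6.2} we obtain $\frac43\le1-k^{-2}+\beta/k$.
\end{proof}

\begin{lemma}\label{lem:6.2}
$\displaystyle\beta\le0.603\;\frac{1+\frac12k^{-2}}{\frac35+\frac4{27}k^{-2}}$.
\end{lemma}

\begin{proof}
Let $\psi=\exp(-x_1^2/3-3x_2^2/2)$, and consider the divergence-free field
$S=(\psi,0,ik^{-1}\partial_1\psi)$. Put
\[
Z=(1-\Delta)^{-1}S,\qquad n_1=\int|S|^{4/3},\qquad n_2=\langle S,Z\rangle,\qquad
U=\frac{n_1}{n_2}|S|^{2/3}.
\]
For $D=(-\Delta+k^2)Z=\eps_0Z+S$, the Cauchy--Schwarz inequality gives
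\[
\int\frac{|D|^2}{\eps_0+U}\le\eps_0\|Z\|^2+\int\frac{|S|^2}U=\eps_0\|Z\|^2+n_2
=\langle D,KD\rangle .
\]
So $\eps_0+U$ is guiding, and $2\cC_0\le n_1^3/n_2^2$.

We have $|S|^2=\psi^2(1+\frac49k^{-2}x_1^2)$, and the mean of $x_1^2$ with respect to
$\psi^{4/3}dx$ is $9/8$. By Jensen's inequality,
\[
n_1\le\frac{3\pi}{2\sqrt2}\Big(1+\frac1{2k^2}\Big)^{2/3}.
\]
For $\varphi=\exp(-x_1^2/6-x_2^2/2)$ one computes
\[
\langle\psi,\varphi\rangle=\pi,\quad\|\varphi\|_{H^1}^2=\frac{5\pi}{\sqrt3},\quad
\langle\partial_1\psi,x_1\varphi\rangle=-\frac{2\pi}3,\quad
\|x_1\varphi\|_{H^1}^2=3\sqrt3\,\pi .
\]
Since $n_2=\|\psi\|_{H^{-1}}^2+k^{-2}\|\partial_1\psi\|_{H^{-1}}^2$, it follows that
$n_2\ge\frac\pi{\sqrt3}\big(\frac35+\frac4{27}k^{-2}\big)$. We conclude by noting that
$81/(16\sqrt2\,\pi^2)<0.603^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
By Theorem \ref{main2} it suffices to exclude TM modes. The bound in Lemma \ref{lem:6.2} is
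decreasing in $k$. For $1<k^2\le\frac32$ it gives $\beta<1.21$, whereas
$\frac k3+\frac1k\ge\sqrt{3/2}>1.22$. For $k^2\ge\frac32$ it gives $\beta<1.152$, whereas
$\frac k3+\frac1k\ge2/\sqrt3>1.154$. In both ranges the inequality of Lemma \ref{lem:6.1} fails.
\end{proof}

\begin{remark}
Two questions are left open. We do not know whether a TM mode can be a ground state for some law
of large contrast other than the Kerr law; Theorem \ref{main2} shows that this is the only way in
which radial intensity could occur. We also do not determine which discrete symmetries the ground
states retain.
\end{remark}

\end{document}
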